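\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\div{\operatorname{div}}
\def\osc{\operatorname{osc}}
\numberwithin{equation}{section}

\title{\sc The optimal range of fractional differentiability\\ for nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $\div\cA(x,Du)=\div G$, where $\cA$ is Lipschitz and strongly monotone in the gradient variable and has critical smoothness of order $\alpha\in(0,1)$ in $x$. For $1\le p<\frac n\alpha$ we find all the Besov and Triebel--Lizorkin spaces of order $\alpha$ whose local regularity passes from $G$ to $Du$ for every such equation. For $F^\alpha_{p,q}$ this happens exactly when both $p$ and $q$ lie in $[\frac2{1+\alpha},\frac2\alpha]$. For $B^\alpha_{p,q}$ it happens exactly when $p$ lies in this interval and either $q\le\frac{np}{n-\alpha p}$ or $\frac{np}{n-\alpha p}\le2$. The interval depends neither on the dimension nor on the ellipticity constants.
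\end{abstract}

\section{Introduction}

In this paper we determine which fractional smoothness of the datum is inherited by the gradient of a solution of
\begin{equation}\label{eq}
\div\cA(x,Du)=\div G\qquad\text{in }\Omega .
\end{equation}
Here $\Omega\subset\R^n$ is a domain, $n\ge2$, and $\cA:\Omega\times\R^n\to\R^n$ is a Carath\'eodory function such that, for some $\nu,L,\ell>0$,
\begin{enumerate}
\item[($\cA1$)] $\langle\cA(x,\xi)-\cA(x,\eta),\xi-\eta\rangle\ge\nu|\xi-\eta|^2$,
\item[($\cA2$)] $|\cA(x,\xi)-\cA(x,\eta)|\le L|\xi-\eta|$,
\item[($\cA3$)] $|\cA(x,\xi)|\le\ell(1+|\xi|)$.
\end{enumerate}
These three conditions are always assumed. A \emph{weak solution} is a distributional solution in $W^{1,2}_{loc}(\Omega)$. Fix $0<\alpha<1$ and $1\le q\le\infty$. To measure the dependence on $x$, suppose that there are functions $g_k\ge0$, $k\in\Z$, with
\begin{equation}\label{haj}
\omega(x,y):=\sup_\xi\frac{|\cA(x,\xi)-\cA(y,\xi)|}{1+|\xi|}\le|x-y|^\alpha\big(g_k(x)+g_k(y)\big)
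\end{equation}
for almost all $x,y\in\Omega$ such that $2^{-k}\le|x-y|<2^{1-k}$. We say that $(\cA4_B)$ holds if $(g_k)\in\ell^q(L^{n/\alpha})$, and that $(\cA4_F)$ holds if $(g_k)\in L^{n/\alpha}(\ell^q)$. By \cite{KYZ}, for $\cA(x,\xi)=A(x)\xi$ these conditions describe coefficients in $B^\alpha_{n/\alpha,q}$ and $F^\alpha_{n/\alpha,q}$, respectively. For $p<\frac n\alpha$ we write $p^*=\frac{np}{n-\alpha p}$.

Bais\'on, Clop, Giova, Orobitg and Passarelli di Napoli \cite[Theorem 3]{BCGOP} proved that, under $(\cA4_B)$, local $B^\alpha_{p,q}$ regularity passes from $G$ to $Du$ when $q<p^*$ and $p_0'<p<\min\{p_0,\frac n\alpha\}$. Their $p_0>2$ is a perturbative exponent that depends on the ellipticity constants. They removed the restriction involving $p_0$ for linear equations, and left open whether their results hold in the Triebel--Lizorkin scale. Later work went in several directions.
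\begin{itemize}
\item Operators of $p$-Laplace type with critical Besov coefficients were treated in \cite{CGP}, at the natural exponent of integrability.
\item For the planar degenerate $p$-Laplacian, Balci, Diening and Weimar \cite{BDW} transferred Besov and Triebel--Lizorkin regularity from the datum to the flux, for spaces that embed compactly in the energy space. In higher dimensions their order of smoothness has to be small. This is the usual limitation of pointwise excess decay, see also \cite{KM}.
\item For autonomous fields, fractional differentiability with measure data was obtained in \cite{Mi,AKM}. Very recently De Filippis, Kuusi and Mingione \cite{DKM} showed that $\div G\in L^p_{loc}$ implies $\cA(Du)\in W^{1,p}_{loc}$ for $1<p<2+\sigma_0$, with some $\sigma_0>0$. This corresponds to $\alpha=1$.
\item On the negative side, Schikorra and Vincent \cite{SV} showed that $L^p$ estimates for $Du$ fail for $p$ close to $1$ for a large class of nonlinear planar fields.
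\end{itemize}
One might hope that the whole linear range $1<p<\frac n\alpha$ survives for nonlinear equations. It does not. The correct range is the interval
$$I_\alpha=\Big[\frac2{1+\alpha},\,\frac2\alpha\Big].$$

\begin{thm}\label{thmB}
Let $1\le p<\frac n\alpha$ and $1\le q\le\infty$. The implication
$$G\in B^\alpha_{p,q,loc}\quad\Longrightarrow\quad Du\in B^\alpha_{p,q,loc}$$
holds for all weak solutions of all equations \eqref{eq} satisfying $(\cA4_B)$ if and only if $p\in I_\alpha$ and either $q\le p^*$ or $p^*\le2$.
\end{thm}

\begin{thm}\label{thmF}
Let $1\le p<\frac n\alpha$ and $1\le q\le\infty$. The implication
$$G\in F^\alpha_{p,q,loc}\quad\Longrightarrow\quad Du\in F^\alpha_{p,q,loc}$$
holds for all weak solutions of all equations \eqref{eq} satisfying $(\cA4_F)$ if and only if $p\in I_\alpha$ and $q\in I_\alpha$.
\end{thm}

\noindent
Theorem \ref{thmF} answers the question in \cite{BCGOP}. For $p\in I_\alpha$ it covers the Sobolev--Slobodeckij spaces ($q=p$) and the Bessel potential spaces ($q=2$). It also shows that the fine index obeys the same restriction as $p$, which has no counterpart for linear equations.

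For fixed ellipticity constants the range is larger. Let $\beta\in(0,1)$ and $p_0>2$ be the De Giorgi and Meyers exponents of Lemma \ref{linear} below, which depend only on $n,\nu,L$. Put
$$\sigma(t)=\min\Big\{1,\ \beta+(1-\beta)\frac{p_0}t\Big\},\qquad1\le t\le\infty .$$
We call $t$ \emph{admissible} if $\alpha<\sigma(t)$ and $1-\alpha<\sigma(t')$. The admissible exponents form a relatively open interval of $[1,\infty]$ that contains $[p_0',p_0]$. It also contains $I_\alpha$, because $t\in I_\alpha$ means $\frac2t\ge\alpha$ and $\frac2{t'}\ge1-\alpha$. If $\cA$ is linear in $\xi$, then $\beta$ may be any number in $(0,1)$, and every exponent is admissible.

\begin{thm}\label{thmpos}
Let $1<p<\frac n\alpha$ be admissible, and assume one of the following:
\begin{enumerate}
\item[(B)] $Z=B^\alpha_{p,q}$, $(\cA4_B)$ holds and $q\le p^*$;
\item[(F)] $Z=F^\alpha_{p,q}$, $(\cA4_F)$ holds and $q$ is admissible.
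\end{enumerate}
If $u\in W^{1,p_0'}_{loc}$ is a distributional solution of \eqref{eq} and $G\in Z_{loc}$, then $Du\in Z_{loc}$. Each point of $\Omega$ is the center of balls $B\Subset B'\Subset\Omega$ such that
\begin{equation}\label{mainest}
\|Du\|_{Z(B)}\le C\big(1+\|Du\|_{L^1(B')}+\|G\|_{Z(B')}\big),
\end{equation}
with $B,B',C$ independent of $u$ and $G$. If $u$ is a weak solution and $p^*\le2$, the conclusion $Du\in Z_{loc}$ holds in case (B) for every $q\in[1,\infty]$.
\end{thm}

\noindent
When $n\ge3$, part of $I_\alpha$ has $p^*<2$, so that $G$ need not be square integrable. Since \eqref{mainest} involves only the $L^1$ norm of $Du$, it also holds for $W^{1,1}$ limits of weak solutions whose data converge in $Z$. For the homogeneous equation we have the following extension of \cite[Theorems 1 and 2]{BCGOP}. In the plane it reaches every $p<\frac n\alpha$.

\begin{thm}\label{thmhom}
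Let $1\le p\le\frac2\alpha$ and $p<\frac n\alpha$. Assume $(\cA4_B)$ if $q<\infty$, and $(\cA4_F)$ if $q=\infty$. Then every weak solution of $\div\cA(x,Du)=0$ satisfies $Du\in B^\alpha_{p,q,loc}$.
\end{thm}

\noindent
The necessity in Theorems \ref{thmB} and \ref{thmF} comes from four examples. In the first three, $\cA=\cA(\xi)$ does not depend on $x$.

\begin{thm}\label{thmneg}
In every dimension $n\ge2$ there are weak solutions of equations \eqref{eq} as follows.
\begin{enumerate}
\item[(a)] If $p>\frac2\alpha$: $G=0$, but $Du\notin B^\alpha_{p,\infty,loc}$.
\item[(b)] If $1\le p<\frac2{1+\alpha}$: $G\in B^\alpha_{p,1,loc}$, but $Du\notin B^\alpha_{p,\infty,loc}$.
\item[(c)] If $q\in[1,\infty]\setminus I_\alpha$: $u\in C^1$ and $G\in F^\alpha_{p,q,loc}$ for all $p<\infty$, but $Du$ is not in $F^\alpha_{1,q,loc}$ on any nonempty open set.
\item[(d)] If $1\le p<\frac n\alpha$ and $q>p^*>2$: $\cA(x,\xi)=A(x)\xi$ with $A-I\in B^\alpha_{n/\alpha,1}$, and $G\in B^\alpha_{p,q}$, but $Du\notin B^\alpha_{p,\infty,loc}$.
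\end{enumerate}
\end{thm}

\noindent
Since $B^\alpha_{p,1}\subset F^\alpha_{p,q}\subset B^\alpha_{p,\infty}$, Theorems \ref{thmB} and \ref{thmF} follow at once from Theorems \ref{thmpos} and \ref{thmneg}. We do not determine the best range for a fixed ratio $L/\nu$, nor for fields that are gradients in $\xi$.

The proof of Theorem \ref{thmpos} describes the spaces through mean oscillations, as in \cite{BDW}, and compares $u$ with solutions of frozen equations, as in \cite{Mi,AKM}. Two further steps produce the interval $I_\alpha$. First, we measure the decay of the oscillations in an $L^r$ average over the centers of the balls. This combines the $C^{1,\beta}$ and $W^{2,2}$ regularity of the frozen solution and gives the upper endpoint. Second, we estimate the comparison error by Stampacchia's duality method \cite{St}, and split the dual solution into frequencies. Its high frequencies are paired with $Du$ itself and then absorbed. This gives the lower endpoint. Example (a) is the one in \cite{ACFJK}, used in \cite{DKM} for $\alpha=1$. Example (b) starts from the classical singular radial stretching (see \cite{AIM}), and (d) reflects known limiting phenomena for products in Besov spaces (see \cite{ST}).

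Section \ref{prelim} collects preliminaries, and Section \ref{apriori} contains the a priori estimate. Theorems \ref{thmpos} and \ref{thmhom} are proved in Section \ref{positive}, and Theorem \ref{thmneg} in Section \ref{negative}.

\section{Notations and Preliminary Results}\label{prelim}

We write $B_R=B(0,R)$, and $f_B$ for the mean of $f$ over $B$. Constants $C,c>0$ may change from line to line. For $j\in\Z$ and $1\le r\le\infty$ we set
$$\osc(f;x,t)=\fint_{B(x,t)}|f-f_{B(x,t)}|,\qquad o_jf(x)=\osc(f;x,2^{-j}),\qquad T^r_jf(x)=\Big(\fint_{B(x,2^{-j})}|f|^r\Big)^{1/r},$$
with the essential supremum if $r=\infty$, and $T_j=T_j^1$. The oscillation is a seminorm in $f$. Moreover,
\begin{gather}
\osc(f;x,t)\le2(t'/t)^n\osc(f;y,t')\quad\text{if }B(x,t)\subset B(y,t'),\label{mono}\\
\|\osc(f;\cdot,t)\|_p\le C\min\{\|f\|_p,\,t\|Df\|_p\}.\label{triv}
\end{gather}

\subsection{Besov and Triebel--Lizorkin spaces}

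We treat both scales together. The triple $(Z,X,Y)$ stands for
$$\big(B^\alpha_{p,q},\,\ell^q(L^p),\,\ell^q(L^{n/\alpha})\big)\qquad\text{or}\qquad\big(F^\alpha_{p,q},\,L^p(\ell^q),\,L^{n/\alpha}(\ell^q)\big).$$
For $1\le p<\infty$ and $1\le q\le\infty$ one has \cite[Theorem 3.5.1]{Tr}
$$\|f\|_Z\simeq\|f\|_p+\|(2^{j\alpha}o_jf)_{j\ge0}\|_X .$$
By \eqref{mono}, the dyadic radii may be replaced by $t\in(0,1)$ with the measure $dt/t$. As usual, $Z(B)$ is the space of restrictions to $B$, and $f\in Z_{loc}$ if $\varphi f\in Z$ for all $\varphi\in C_c^\infty(\Omega)$. Put
$$[f]_R=\|(2^{j\alpha}\chi_{B_R}\,o_jf)_{j\ge0}\|_X .$$
At Lebesgue points $|f|\le T_Jf+C\sum_{j\ge J}o_jf$, and $o_j(\varphi f)\le C_\varphi(o_jf+2^{-j}T_jf)$. Hence
\begin{equation}\label{local}
\|f\|_{Z(B_{1/4})}\le C\big([f]_1+\|f\|_{L^1(B_2)}\big),\qquad[f]_3\le C\|f\|_{Z(B_5)}.
\end{equation}

\subsection{Maximal functions and averages}

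\begin{lem}\label{aver}
Let $1<p<\infty$. In the Besov case let $1\le\rho\le p=r$. In the Triebel--Lizorkin case let $1\le\rho<\min\{p,q\}$ or $\rho=1$, and let $r>\max\{p,q\}$ or $r=\infty$. Then
$$\|(T^\rho_jf_j)\|_X\le C\|(f_j)\|_X,\qquad\|(f_j)\|_X\le C\|(T^r_jf_j)\|_X .$$
\end{lem}

\begin{proof}
In the Besov case use $\|T^p_jf\|_p=\|f\|_p$. In the other case, the first inequality with $\rho<\min\{p,q\}$ follows from the Fefferman--Stein inequality \cite{FS} in $L^{p/\rho}(\ell^{q/\rho})$, or from the maximal theorem if $q=\infty$. The case $\rho=q=1$ is dual to $\rho=1$, $q=\infty$, since averaging is self-adjoint. For the second inequality, write
$$\sum_j\int|f_jh_j|=\sum_j\int T_j(f_jh_j)\le\sum_j\int T^r_jf_j\;T^{r'}_jh_j,$$
and apply the first one to $(h_j)\in L^{p'}(\ell^{q'})$ with $\rho=r'$.
\end{proof}

\begin{lem}\label{sob}
Let $1<p<\frac n\alpha$, and in the Besov case let $q\le p^*$. If $J\ge1$ and $R+2^{-J}\le R'\le2$, then
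$$\|f\|_{L^{p^*}(B_R)}\le C[f]_{R'}+C2^{Jn}\|f\|_{L^1(B_2)},$$
where $C=C(n,\alpha,p,q)$.
\end{lem}

\begin{proof}
By \eqref{mono}, $|f|\le T_Jf+C\sum_{j\ge J}T_j(o_{j-1}f)$. So it suffices to prove that $\|\sum_{j\ge0}T_jb_j\|_{p^*}\le C\|(2^{j\alpha}b_j)\|_X$ for $b_j\ge0$. In the Triebel--Lizorkin case the sum is bounded by a constant times the Riesz potential of order $\alpha$ of $\sup_j2^{j\alpha}b_j$, and the Hardy--Littlewood--Sobolev inequality applies. In the Besov case, Young's inequality gives
$$\Big\|\sum_jT_jb_j\Big\|_{np/(n-ap)}\le C\sum_j2^{ja}\|b_j\|_p\qquad\text{for }0<a<n/p .$$
Real interpolation between two values $a_0<\alpha<a_1$, with second index $p^*$ \cite[Theorems 5.2.1 and 5.6.1]{BL}, gives the claim for $q=p^*$, hence for all $q\le p^*$.
\end{proof}

\subsection{Elliptic equations in divergence form}

Suppose that $a\ne0$, $\langle a,b\rangle\ge\nu|a|^2$ and $|b|\le L|a|$. Then
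$$M=|a|^{-2}\big(\langle a,b\rangle I+b\otimes a-a\otimes b\big)$$
satisfies $Ma=b$ and
\begin{equation}\label{ell}
\langle M\xi,\xi\rangle\ge\nu|\xi|^2,\qquad|M|\le3L .
\end{equation}
Consequently, every difference $\cA(x,Du_1)-\cA(x,Du_2)$ can be written as $M(x)(Du_1-Du_2)$, with $M$ measurable and satisfying \eqref{ell}. We call this \emph{linearizing}. If $\cA$ is linear in $\xi$, we take $M$ to be its matrix. The next lemma gathers the theorems of De Giorgi--Nash and Meyers; see \cite[Chapter 8]{GT}, \cite[Chapters 6 and 7]{Gi} and \cite{Me}.

\begin{lem}\label{linear}
There are $\beta\in(0,1)$ and $p_0>2$, depending only on $n,\nu,L$, with the following property. Let $M$ satisfy \eqref{ell}, and let $w\in W^{1,2}(B)$ solve $\div(MDw)=\div\Phi$ in a ball $B$.
\begin{enumerate}
\item[(i)] If $w\in W^{1,2}_0(B)$, then $\|w\|_{C^\beta(\overline B)}\le C\|\Phi\|_\infty$, and $\|Dw\|_t\le C\|\Phi\|_t$ for $p_0'\le t\le p_0$.
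\item[(ii)] If $B'\Subset B$, then $\|w\|_{C^\beta(B')}+\|Dw\|_{L^{p_0}(B')}\le C(\|w\|_{L^1(B)}+\|\Phi\|_\infty)$.
\end{enumerate}
If $M$ is constant, any $\beta<1$ is allowed.
\end{lem}

\noindent
The function $\sigma$ enters through H\"older's inequality. On a bounded set,
\begin{equation}\label{interp}
\|f\|_\infty\le h^\beta,\quad\|f\|_{p_0}\le h\qquad\Longrightarrow\qquad\|f\|_t\le Ch^{\sigma(t)}\quad(1\le t\le\infty).
\end{equation}
We also use the iteration lemma \cite[Lemma 6.1]{Gi}. If $\Psi\ge0$ is bounded on $[1,2]$ and $\Psi(R)\le\frac12\Psi(R')+a(R'-R)^{-\kappa}+b$ for $1\le R<R'\le2$, then $\Psi(1)\le C_\kappa(a+b)$.

\section{The a priori estimate}\label{apriori}

In this section $u\in W^{1,2}(B_4)$ solves \eqref{eq} in $B_4$, and $p<\frac n\alpha$. We extend the $g_k$ by zero outside $B_4$ and write $\|g\|=\|(g_k)\|_Y$. Define
$$V_j(y)=\chi_{B_4}(y)\,2^{jn}\int_{B_4\cap B(y,2^{3-j})}\omega(y,z)\,dz .$$
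Splitting the integral into annuli and using \eqref{haj}, we get
$$2^{j\alpha}V_j\le C\sum_{k\ge j-2}2^{(j-k)(n+\alpha)}(g_k+T_{k-1}g_k).$$
By Lemma \ref{aver} in $Y$ and H\"older's inequality, it follows that for every function $h$
\begin{equation}\label{coef}
\|(2^{j\alpha}V_j\,h)_j\|_X\le C\|g\|\,\|h\|_{p^*}.
\end{equation}

\begin{lem}\label{decay}
Let $1\le\rho,r\le\infty$ and $s=1-\sigma(\rho')$. Suppose that $B(x,2^{3-j})\subset B_4$, and let $m,N\ge1$ be integers. Then, at the point $x$,
$$T^r_j(o_{j+m}Du)\le C2^{-m\sigma(r)}o_{j-1}Du+C2^{mn}\Big(2^Nd_j+\sum_{i\ge N}2^{is}\,T^\rho_{j-2}(o_{j+i}Du)\Big),$$
where $d_j=o_{j-2}G+T_{j-2}\big(V_j(1+|Du|)\big)$ and $C$ does not depend on $x,j,m,N$.
\end{lem}

\begin{proof}
After a translation and a dilation we may take $x=0$ and $j=0$; the equation then holds in $B_8$. The field $\cB(\xi)=\fint_{B_4}\cA(z,\xi)\,dz$ satisfies $(\cA1)$ and $(\cA2)$, and
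\begin{equation}\label{freeze}
|\cB(\xi)-\cA(y,\xi)|\le CV_0(y)(1+|\xi|)\qquad\text{for }y\in B_4 .
\end{equation}
Let $v\in u+W^{1,2}_0(B_2)$ solve $\div\cB(Dv)=0$, and put $w=u-v$.

\emph{Step 1: decay.} Let $\xi=(Du)_{B_2}$. Linearize the equation for the difference quotients of $v(y)-\langle\xi,y\rangle$ and apply Lemma \ref{linear}(ii). This gives
$$\|Dv-\xi\|_{C^\beta(B_{3/2})}+\|D^2v\|_{L^{p_0}(B_{3/2})}\le C\|Dv-\xi\|_{L^1(B_2)}.$$
By the Poincar\'e inequality and \eqref{interp}, $\|o_mDv\|_{L^r(B_1)}\le C2^{-m\sigma(r)}\|Dv-\xi\|_{L^1(B_2)}$. On $B_1$ we also have $o_mDw\le C2^{mn}\|Dw\|_{L^1(B_2)}$. Therefore
\begin{equation}\label{step1}
\|o_mDu\|_{L^r(B_1)}\le C2^{-m\sigma(r)}o_{-1}Du(0)+C2^{mn}\|Dw\|_{L^1(B_2)}.
\end{equation}

\emph{Step 2: duality.} Write $\cB(Du)-\cB(Dv)=MDw$. Let $\Phi=Dw/|Dw|$, with $\Phi=0$ where $Dw=0$. Let $\psi\in W^{1,2}_0(B_2)$ solve $\div(M^TD\psi)=\div\Phi$, and extend it by zero. Testing with $w$ and using the equation for $v$, we get
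\begin{equation}\label{dual}
\int_{B_2}|Dw|=\int\langle MDw,D\psi\rangle=\int\langle\cB(Du),D\psi\rangle .
\end{equation}
By Lemma \ref{linear}(i), $\psi$ is bounded in $C^\beta(\R^n)\cap W^{1,p_0}(\R^n)$. So \eqref{interp} yields
\begin{equation}\label{psi}
\|\psi(\cdot+h)-\psi\|_{\rho'}\le C|h|^{\sigma(\rho')}\qquad(|h|\le1).
\end{equation}
Take an even mollifier $\phi$ supported in $B_1$, and set $\phi_i=2^{in}\phi(2^i\cdot)$ and $\psi_i=\phi_i*\phi_i*\psi$. For $i\ge1$ these functions are supported in $\overline{B_3}$, and $\psi=\psi_N+\sum_{i\ge N}(\psi_{i+1}-\psi_i)$ in $W^{1,2}$.

For the first term we use the equation for $u$, together with \eqref{freeze} and $\|D\psi_N\|_\infty\le C2^N$:
$$\int\langle\cB(Du),D\psi_N\rangle=\int\big\langle\cB(Du)-\cA(y,Du)+G-G_{B_4},D\psi_N\big\rangle\le C2^Nd_0(0).$$
For the other terms, note that $\psi_{i+1}-\psi_i=(\phi_{i+1}-\phi_i)*(\phi_{i+1}+\phi_i)*\psi$. Hence
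$$\int\langle\cB(Du),D(\psi_{i+1}-\psi_i)\rangle=\int_{B_3}\big\langle(\phi_{i+1}-\phi_i)*\cB(Du),\ D(\phi_{i+1}+\phi_i)*\psi\big\rangle .$$
Both kernels on the right have mean zero. Since $\cB$ is Lipschitz, the first factor is bounded pointwise by $C\,o_iDu$. By \eqref{psi}, the second has $L^{\rho'}$ norm at most $C2^{is}$. Thus \eqref{dual} gives
$$\|Dw\|_{L^1(B_2)}\le C2^Nd_0(0)+C\sum_{i\ge N}2^{is}\|o_iDu\|_{L^\rho(B_3)}.$$
Inserting this in \eqref{step1} finishes the proof.
\end{proof}

\begin{prop}\label{propapriori}
Let $1<p<\frac n\alpha$ be admissible. In the Triebel--Lizorkin case let $q$ be admissible too. Suppose that $[Du]_2<\infty$. Then
\begin{equation}\label{ap1}
[Du]_1\le C\big(\|Du\|_{L^1(B_4)}+[G]_2+\|g\|\,\|1+|Du|\|_{L^{p^*}(B_2)}\big).
\end{equation}
In the Besov case, assume further that $q\le p^*$. Then there is $\eps_0>0$ such that $\|g\|\le\eps_0$ implies
\begin{equation}\label{ap2}
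[Du]_1+\|Du\|_{L^{p^*}(B_{1/2})}\le C\big(1+\|Du\|_{L^1(B_4)}+[G]_2\big).
\end{equation}
The constants $C$ and $\eps_0$ depend only on $n,\nu,L,\alpha,p,q$.
\end{prop}

\begin{proof}
The admissible exponents form a relatively open interval, so we can choose admissible $\rho$ and $r$ as in Lemma \ref{aver}. Then $s<\alpha<\sigma(r)$. With $a_j=2^{j\alpha}o_jDu$, Lemma \ref{decay} becomes
\begin{equation}\label{rec}
T^r_ja_{j+m}\le C2^{-m(\sigma(r)-\alpha)}a_{j-1}+C2^{m(n+1)}\Big(2^N2^{j\alpha}d_j+\sum_{i\ge N}2^{-i(\alpha-s)}T^\rho_{j-2}a_{j+i}\Big).
\end{equation}
Let $1\le R<R'\le2$, and let $J$ be the least integer with $2^{4-J}\le R'-R$. Put $R''=R+5\cdot2^{-J}$, so that $R''+2^{-J}\le R'$.

The levels $j<J+m$ contribute at most $C2^{(J+m)(n+1)}\|Du\|_{L^1(B_4)}$ to $[Du]_R$. By the second inequality in Lemma \ref{aver}, the remaining levels contribute at most
$$C\big\|\big(\chi_{B_{R+2^{-J}}}\,T^r_ja_{j+m}\big)_{j\ge J}\big\|_X .$$
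On the ball $B_{R+2^{-J}}$ we may use \eqref{rec}, and the averages $T_{j-2}^\rho$, $T_{j-2}$ on its right-hand side only involve points of $B_{R''}$. The first inequality in Lemma \ref{aver} and \eqref{coef} give
\begin{align*}
[Du]_R\le{}&C\big(2^{-m(\sigma(r)-\alpha)}+2^{m(n+1)-N(\alpha-s)}\big)[Du]_{R'}+\frac{C2^{m(n+1)}}{(R'-R)^{n+1}}\|Du\|_{L^1(B_4)}\\
&+C2^{m(n+1)+N}\big([G]_2+\|g\|\,\|1+|Du|\|_{L^{p^*}(B_{R''})}\big).
\end{align*}
Fix first $m$ and then $N$ so that the coefficient of $[Du]_{R'}$ is at most $\frac14$. The iteration lemma gives \eqref{ap1}.

For \eqref{ap2}, Lemma \ref{sob} bounds $\|Du\|_{L^{p^*}(B_{R''})}$ by $C[Du]_{R'}+C(R'-R)^{-n}\|Du\|_{L^1(B_2)}$. If $\eps_0$ is small, the total coefficient of $[Du]_{R'}$ is then at most $\frac12$. We conclude by the iteration lemma and one more use of Lemma \ref{sob}.
\end{proof}

\section{Proof of Theorems \ref{thmpos} and \ref{thmhom}}\label{positive}

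\begin{proof}[Proof of Theorem \ref{thmpos}]
Fix $x_0\in\Omega$. For $R=2^{-l}$, replace $u$ by $R^{-1}u(x_0+Rx)$, $\cA$ by $\cA(x_0+Rx,\xi)$ and $G$ by $G(x_0+Rx)$. Then $g_k$ is replaced by $R^\alpha g_{k+l}(x_0+Rx)$, which preserves the norm in $Y$. In case (B) we have $q<\infty$. So in both cases dominated convergence allows us to choose $R$ such that $\overline{B_5}$ lies in the new domain and $\|(g_k\chi_{B_5})\|_Y\le\eps_0$.

\emph{Approximation.} Denote mollification in $x$ by $f^\eps$. On $B_4$ the field $\cA^\eps$ satisfies $(\cA1)$--$(\cA3)$, and it satisfies \eqref{haj} with $g_k^\eps$. By Minkowski's inequality, $\|(g_k^\eps\chi_{B_4})\|_Y\le\eps_0$ and $[G^\eps]_2\le[G]_3$. Let $u_\eps\in u^\eps+W^{1,2}_0(B_4)$ solve
$$\div\cA^\eps(x,Du_\eps)=\div G^\eps .$$
Since $\div G^\eps=\div(\cA(\cdot,Du))^\eps$, linearizing gives
$$\div\big(MD(u_\eps-u^\eps)\big)=\div\Phi_\eps,\qquad\Phi_\eps=(\cA(\cdot,Du))^\eps-\cA^\eps(x,Du^\eps).$$
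We have $\cA^\eps(x,Du(x))\to\cA(x,Du(x))$ at almost every $x$: use $(\cA2)$ and the Lebesgue points of $\cA(\cdot,\xi)$ for rational $\xi$. By $(\cA2)$, $(\cA3)$ and dominated convergence, $\Phi_\eps\to0$ in $L^{p_0'}(B_4)$. Lemma \ref{linear}(i) now shows that $Du_\eps\to Du$ in $L^{p_0'}(B_4)$. If $u$ is a weak solution, the convergence holds in $L^2(B_4)$.

\emph{Regularity of $u_\eps$.} The difference quotients $w_h$ of $u_\eps$ solve equations $\div(M_hDw_h)=\div\Phi_h$, with $M_h$ as in \eqref{ell} and $|\Phi_h|\le C_\eps(1+|Du_\eps|)$. The local estimates of Stampacchia \cite{St}, which are uniform in $h$, improve $Du_\eps\in L^t_{loc}$, $t\ge2$, to $Du_\eps\in L^{\tilde t}_{loc}$ whenever $\frac1{\tilde t}>\frac1t-\frac1n$. After finitely many steps $Du_\eps$ is locally bounded. Then Lemma \ref{linear}(ii) gives $Du_\eps\in C^\beta_{loc}\cap W^{1,p_0}_{loc}$. (In the linear case $u_\eps$ is smooth.) By \eqref{interp}, $\|o_jDu_\eps\|_{L^p(B_2)}\le C_\eps2^{-j\sigma(p)}$. As $\sigma(p)>\alpha$, we obtain $[Du_\eps]_2<\infty$.

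\emph{Conclusion.} We apply \eqref{ap2} to $u_\eps$ and let $\eps\to0$. By Fatou's lemma and \eqref{local}, this proves \eqref{mainest}. If $u$ is a weak solution and $p^*\le2$, then $Du_\eps$ is bounded in $L^{p^*}(B_4)$. We then use \eqref{ap1} instead, which needs neither $q\le p^*$ nor the smallness of $\|g\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhom}]
We may assume $p\ge2$, so that $p\in I_\alpha$. Choose $\theta\in(0,1)$ with $\tilde\alpha=\theta\alpha<\beta$. For the order $\tilde\alpha$, every exponent in $[2,\infty]$ is admissible. Since $\omega\le(2\ell)^{1-\theta}\omega^\theta$, condition \eqref{haj} holds with $\tilde\alpha$ and the functions $(2\ell)^{1-\theta}g_k^\theta$. These belong to $\ell^{q/\theta}(L^{n/\tilde\alpha})$ if $q<\infty$, and to $L^{n/\tilde\alpha}(\ell^\infty)$ if $q=\infty$.

Take $\tilde p\in[2,n/\tilde\alpha)$ so close to $n/\tilde\alpha$ that $\frac{n\tilde p}{n-\tilde\alpha\tilde p}$ exceeds $p^*$, and also exceeds $q/\theta$ if $q<\infty$. By the previous proof, \eqref{ap2} applies with the parameters $\tilde\alpha,\tilde p,q/\theta$, and shows that $Du_\eps$ is bounded in $L^{p^*}(B_{1/2})$. Now dilate by the factor $4$, apply \eqref{ap1} in the Besov case with $\alpha,p,q$, and let $\eps\to0$. For $q=\infty$ we use here that $L^{n/\alpha}(\ell^\infty)\subset\ell^\infty(L^{n/\alpha})$.
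\end{proof}

\begin{rem}
For $q=\infty$ one cannot replace $(\cA4_F)$ by $(\cA4_B)$, although this case is included in the statement of \cite[Theorem 2]{BCGOP}. Let $n=2$ and $0<\lambda<1$. The matrix $A=\lambda^2I+(1-\lambda^2)|x|^{-2}x\otimes x$ of \cite{Me} is locally in $B^\alpha_{2/\alpha,\infty}$, and $u=x_1|x|^{\lambda-1}$ solves $\div(ADu)=0$. But $Du\notin B^\alpha_{p,\infty,loc}$ when $\frac2p<\alpha+1-\lambda$.
\end{rem}

\section{Proof of Theorem \ref{thmneg}}\label{negative}

For (a), (b) and (c) it is enough to work in the plane. Indeed, we may add dummy variables and use the field $(\cA(\xi'),\xi'')$. Oscillations over balls and cubes are comparable, so this does not affect membership in the local spaces. We write $O_p(f,t)=\|\osc(f;\cdot,t)\|_{p}$, and fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$.

\subsection{Autonomous Beltrami equations}

We recall a standard correspondence, see \cite{ACFJK}. Identify $\R^2$ with $\C$, and let $H:\C\to\C$ be $k$-Lipschitz, with $k<1$ and $H(0)=0$. By the contraction principle, the relation
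$$\xi-\eta=2H\big(\tfrac12\,\overline{(\xi+\eta)}\big)$$
defines a map $\eta=\cA_H(\xi)$ with $\cA_H(0)=0$. The increments of $\xi$ and $\eta$ satisfy $|\Delta\xi-\Delta\eta|\le k|\Delta\xi+\Delta\eta|$, that is,
$$|\Delta\xi|^2+|\Delta\eta|^2\le2\,\frac{1+k^2}{1-k^2}\,\langle\Delta\xi,\Delta\eta\rangle .$$
Hence $\cA_H$ satisfies $(\cA1)$--$(\cA3)$. Given $F=U+iV$, the field $E=(\partial_2V,-\partial_1V)$ is divergence free, and $\cA_H(DU)=E$ exactly where $F_{\bar z}=H(F_z)$. For $F=e^{im\vartheta}f(r)$ in polar coordinates,
\begin{equation}\label{polar}
F_z=\tfrac12e^{i(m-1)\vartheta}(f'+mf/r),\qquad F_{\bar z}=\tfrac12e^{i(m+1)\vartheta}(f'-mf/r).
\end{equation}

\begin{proof}[Proof of (a)]
Let $0<\gamma<\alpha-\frac2p$ and $\kappa=\frac{1-\gamma}{3+\gamma}<\frac13$. By \eqref{polar}, $F=z^2|z|^{\gamma-1}$ solves $F_{\bar z}=H(F_z)$ for the $3\kappa$-Lipschitz map $H(w)=-\kappa w^3/|w|^2$. So $u=\operatorname{Re}F$ solves $\div\cA_H(Du)=0$. By homogeneity, $\|\osc(Du;\cdot,t)\|_{L^p(B_t)}=ct^{\gamma+2/p}$, which is not $O(t^\alpha)$.
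\end{proof}

\noindent
Let $Q=(0,1)^2$. A \emph{test pair} $(u,\eta)$ consists of a function $u\in C^{1,1}$ and a divergence-free Lipschitz field $\eta$, both compactly supported in $Q$. Its \emph{datum} for a field $\cA$ is $G=\cA(Du)-\eta$, so that $\div\cA(Du)=\div G$. Put
$$\|f\|_*=\|f\|_p+\int_0^\infty t^{-\alpha}O_p(f,t)\,\frac{dt}t .$$

\begin{lem}\label{bubble}
Let $p\in[1,\infty]\setminus I_\alpha$. There is a field $\cA_H$ with the following property. For every $\Lambda>0$ there are a test pair $(U,E)$ supported in $[\frac14,\frac34]^2$, with datum $\Gamma$, and a number $t_0\le\frac1{16}$, such that
$$\Lambda\|\Gamma\|_*<t_0^{-\alpha}O_p(DU,t_0).$$
\end{lem}

\begin{proof}
Suppose first that $p<\frac2{1+\alpha}$. Take $0<\delta<\frac2p-1-\alpha$ and $k=\frac{1-\delta}{1+\delta}$. Let $F=e^{-i\vartheta}f(r)$, where
$$f(r)=(1+k)r^{-\delta}-kr\quad(r\le1),\qquad f(r)=1/r\quad(r\ge1).$$
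Then $F\in C^{1,1}_{loc}(\C\setminus\{0\})$. For $r<1$, \eqref{polar} gives $|F_z|=r^{-1-\delta}$ and $F_{\bar z}=k(r^{-1-\delta}-1)$. For $r>1$, $F$ is holomorphic and $|F_z|<1$. So $F_{\bar z}=H(F_z)$ with $H(w)=k(|w|-1)_+$. For $R\ge4$ we set $F_R=\zeta(z/R)(1-\zeta(Rz))F$.

Suppose now that $p>\frac2\alpha$, and take $\gamma,\kappa$ as in the proof of (a). Let $F=e^{2i\vartheta}f(r)$, where
$$f(r)=\frac{r^2}2\quad(r\le1),\qquad f(r)=\frac{r^{1+\gamma}-(1-\gamma)r}{2\gamma}\quad(r\ge1).$$
Then $F\in C^{1,1}_{loc}(\C)$. For $r<1$, $F$ is holomorphic and $|F_z|<1$. For $r>1$,
$$F_z=e^{i\vartheta}\Big(1+\frac{3+\gamma}{4\gamma}(r^\gamma-1)\Big),\qquad F_{\bar z}=-e^{3i\vartheta}\,\frac{1-\gamma}{4\gamma}(r^\gamma-1).$$
So $F_{\bar z}=H(F_z)$ with $H(w)=-\kappa(|w|-1)_+(w/|w|)^3$, which is $3\kappa$-Lipschitz. We set $F_R=\zeta(z/R)F$.

In both cases let $U_R,E_R$ be associated with $F_R$, and let $\Gamma_R=\cA_H(DU_R)-E_R$. This function vanishes outside the annuli where the cut-offs vary. On such an annulus, of radius $\varrho$, we have $|\Gamma_R|+\varrho|D\Gamma_R|\le C\mu$. Here $(\varrho,\mu)$ is $(R^{-1},R^{1+\delta})$ or $(R,R^{-2})$ in the first case, and $(R,R^\gamma)$ in the second. By \eqref{triv}, each annulus contributes at most $C\mu\varrho^{2/p-\alpha}$ to
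$$R^{-\alpha}\|\Gamma_R\|_p+\int_0^\infty t^{-\alpha}O_p(\Gamma_R,t)\,\frac{dt}t .$$
The three contributions are of order $R^{1+\delta+\alpha-2/p}$, $R^{2/p-\alpha-2}$ and $R^{\gamma+2/p-\alpha}$, and they all tend to $0$ as $R\to\infty$. On the other hand, $O_p(DU_R,1)\ge c>0$, because on $\{1<|z|<4\}$ the function $U_R$ is independent of $R$ and not affine. It remains to take $R$ large, $t_0=\frac1{8R}$, and the pair associated with $(8R)^{-1}F_R(8R(z-z_0))$, where $z_0$ is the center of $Q$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $\cA=\cA_H$ and let $(U_j,E_j),\Gamma_j,t_j$ be given by Lemma \ref{bubble} with $\Lambda=4^j$. Put $m_j=t_j^{-\alpha}O_p(DU_j,t_j)$, and take disjoint open squares $Q_j\subset Q$. For small $\lambda>0$, let $N$ be the integer part of $(2^j/m_j)^p\lambda^{\alpha p-2}$. As $\lambda\to0$ we have $N\to\infty$, because $\alpha p<2$, and $N\lambda^2\to0$. So we can select $N$ cells $\lambda(z+Q)\subset Q_j$, $z\in\Z^2$, and define
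$$u_j=\lambda\sum_zU_j(x/\lambda-z),\qquad\eta_j=\sum_zE_j(x/\lambda-z).$$
Fix $\lambda=\lambda_j$ so small that $\|u_j\|_{W^{1,2}}+\|\eta_j\|_2\le2^{-j}$. The supports are disjoint, so $u=\sum u_j$ is a weak solution with datum $G=\sum G_j$, where $G_j=\sum_z\Gamma_j(x/\lambda_j-z)$.

For $t\le\lambda_j/8$, a ball of radius $t$ that meets the support of one copy stays in its cell. Therefore $O_p(G_j,t)=(N\lambda_j^2)^{1/p}O_p(\Gamma_j,t/\lambda_j)$. For larger $t$ we use $O_p(G_j,t)\le2(N\lambda_j^2)^{1/p}\|\Gamma_j\|_p$. As $(N\lambda_j^2)^{1/p}\lambda_j^{-\alpha}\simeq2^j/m_j$, we get $\|G_j\|_*\le C2^{-j}$, and so $G\in B^\alpha_{p,1}$. In the same way,
$$(\lambda_jt_j)^{-\alpha}O_p(Du,\lambda_jt_j)\ge(N\lambda_j^2)^{1/p}\lambda_j^{-\alpha}m_j\ge c2^j .$$
Thus the compactly supported function $Du$ is not in $B^\alpha_{p,\infty}$.
\end{proof}

\begin{rem}
By \eqref{polar}, $F=\bar z|z|^{-1-\delta}$, $0<\delta<1$, solves $F_{\bar z}=\frac{1-\delta}{1+\delta}|F_z|$. Given $1\le p<2$, choose $\delta$ with $1+\delta<\frac2p<1+\delta+\alpha$. Then $u=\operatorname{Re}F\in W^{1,p}_{loc}$ is a distributional solution of a homogeneous equation, and $Du\notin B^\alpha_{p,\infty,loc}$. So for $p<2$ our theorems cannot be extended to all distributional solutions in $W^{1,p}_{loc}$.
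\end{rem}

\subsection{The fine index in the Triebel--Lizorkin scale}

Fix $q\in[1,\infty]\setminus I_\alpha$, and let $\cA_H$ be the field of Lemma \ref{bubble} for the exponent $p=q$. We will superimpose copies of the pairs $(U,E)$ at many scales. By the law of large numbers, the $F^\alpha_{p,q}$ norm then behaves like the $B^\alpha_{q,q}$ norm. For this we need a field that resembles $\cA_H$ near a dense set of gradients.

If $\nu<L$ are constants for $\cA_H$, then $\nu L^{-2}\cA_H-I$ is Lipschitz with constant $k=(1-\nu^2/L^2)^{1/2}<1$. Multiplying $\cA_H$, $E$ and $\Gamma$ by $\nu L^{-2}$, we may assume that $\cA_H=I+P_0$ with $P_0$ $k$-Lipschitz.

\begin{lem}\label{baire}
There are a $k$-Lipschitz map $P$ with $P(0)=0$ and a sequence $\eps_N\to0$ such that $\cA=I+P$ satisfies
$$\frac{\cA(\xi+\eps_Nw)-\cA(\xi)}{\eps_N}\longrightarrow\cA_H(w)$$
locally uniformly in $w$, for every $\xi\in\mathbb Q^2$.
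\end{lem}

\begin{proof}
The $k$-Lipschitz maps of $\R^2$ that fix $0$ form a compact metrizable space under locally uniform convergence. Enumerate $\mathbb Q^2=\{\xi_1=0,\xi_2,\dots\}$. Let $\mathcal U_N$ be the set of maps $P$ such that, for some $\eps\in(0,1/N)$,
$$|P(\xi_i+\eps w)-P(\xi_i)-\eps P_0(w)|<\eps/N\qquad\text{for all }i\le N,\ |w|\le N .$$
This set is open. To see that it is dense, take any $P$, and let $N'\ge N$ and $\theta<1$. Define $\tilde P(\xi_i+\eps w)=\theta P(\xi_i)+\eps P_0(w)$ for $i\le N'$ and $|w|\le N$. For small $\eps$ this map is $k$-Lipschitz on a union of disjoint discs, and Kirszbraun's theorem extends it to an element of $\mathcal U_N$. These extensions converge to $P$ as $N'\to\infty$ and $\theta\to1$. By Baire's theorem, $\bigcap_N\mathcal U_N$ is not empty.
\end{proof}

\noindent
This field $\cA$ satisfies $(\cA1)$--$(\cA3)$. From now on, the data of test pairs $(u,\eta)$ refer to $\cA$, while $\Gamma=\cA_H(DU)-E$ keeps its meaning. Put
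$$Sf(x)=\|t^{-\alpha}\osc(f;x,t)\|_{L^q((0,\infty),dt/t)},\qquad a\oplus b=(a^q+b^q)^{1/q},$$
with the maximum if $q=\infty$. Pointwise, $S$ is a seminorm, and
\begin{equation}\label{Sbound}
Sf\le C\|f\|_\infty^{1-\alpha}\|Df\|_\infty^\alpha .
\end{equation}
In particular, $Sf$ is bounded and continuous if $f$ is bounded and Lipschitz.

Extend $DU$ and $\Gamma$ from Lemma \ref{bubble} periodically, and let $a$ and $b$ be the results of applying $S$ to these two extensions. If $f$ is supported in $[\frac14,\frac34]^2$, the $L^q(Q)$ norm of the oscillation of its periodic extension equals $O_q(f,t)$ for $t\le\frac18$, and is at most $2\|f\|_q$ for all $t$. Together with Fubini's theorem and \eqref{mono}, this gives
\begin{equation}\label{ab}
\|a\|_{L^q(Q)}>c\Lambda\|b\|_{L^q(Q)},
\end{equation}
with $c$ independent of $\Lambda$.

\begin{lem}\label{step}
Let $(u,\eta)$ be a test pair with datum $G$, let $\mu,\tau>0$, and let $\varphi_1,\varphi_2$ be continuous on $[0,\infty)$. There is a test pair $(u',\eta')$, with datum $G'$, such that $\|u'-u\|_{C^1}+\|\eta'-\eta\|_\infty<\tau$ and
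\begin{gather*}
\Big|\int_Q\varphi_1(SDu')-\int_Q\int_Q\varphi_1\big(SDu(x)\oplus\mu a(y)\big)\,dy\,dx\Big|<\tau,\\
\Big|\int_Q\varphi_2(SG')-\int_Q\int_Q\varphi_2\big(SG(x)\oplus\mu b(y)\big)\,dy\,dx\Big|<\tau .
\end{gather*}
\end{lem}

\begin{proof}
We first make $u$ affine on most of $Q$. Fix $\theta<1$, divide $Q$ into squares $Q_i$ of side $h$, and let $K$ be the union of the concentric closed squares of side $\theta h$. On each $Q_i$ choose an affine function $l_i$ with rational gradient and $|u-l_i|+h|Du-Dl_i|\le Ch^2$. Take rescaled copies $\zeta_i\in C_c^\infty(Q_i)$ of a fixed cut-off, with $\zeta_i=1$ on $K\cap Q_i$. Set
$$\tilde u=u+\sum_i\zeta_i(l_i-u),\qquad\tilde G=\cA(D\tilde u)-\eta .$$
The functions $D\tilde u-Du$ and $\tilde G-G$ are $O(h)$, and their Lipschitz constants are bounded independently of $h$. By \eqref{Sbound}, $SD\tilde u\to SDu$ and $S\tilde G\to SG$ uniformly as $h\to0$.

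Now fix $h$, and define $\lambda=\lambda_N$ by $\mu\lambda^\alpha=\eps_N$. Summing over the $z\in\Z^2$ with $\lambda(z+Q)\subset K$, put
$$u'=\tilde u+\eps_N\lambda\sum_zU(x/\lambda-z),\qquad\eta'=\eta+\eps_N\sum_zE(x/\lambda-z).$$
On $K$, the gradient $D\tilde u$ is locally constant and takes finitely many rational values. So Lemma \ref{baire} gives
$$G'=\tilde G+f_N+e_N,\qquad f_N=\mu\lambda^\alpha\sum_z\Gamma(x/\lambda-z),$$
where $\|e_N\|_\infty=o(\lambda^\alpha)$ and $\|De_N\|_\infty=O(\lambda^{\alpha-1})$. By \eqref{Sbound}, $Se_N\to0$ uniformly, and $Sf_N$ is uniformly bounded. The radii $t<\sqrt\lambda$ contribute $O(\lambda^{(1-\alpha)/2})$ to $S\tilde G$, and the radii $t>\sqrt\lambda$ contribute $O(\lambda^{\alpha/2})$ to $Sf_N$. Consequently, for $x\notin\partial K$,
$$SG'(x)=S\tilde G(x)\oplus\mu\chi_K(x)\,b(x/\lambda)+o(1),$$
with a uniformly bounded error. Since $b$ is continuous and periodic, as $N\to\infty$ we get
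$$\int_Q\varphi_2(SG')\longrightarrow\int_K\int_Q\varphi_2\big(S\tilde G(x)\oplus\mu b(y)\big)\,dy\,dx+\int_{Q\setminus K}\varphi_2(S\tilde G).$$
The same argument, without $e_N$, applies to $Du'$. Note that $|Q\setminus K|=1-\theta^2$. The lemma follows by choosing first $\theta$ close to $1$, then $h$ small, and finally $N$ large.
\end{proof}

\begin{proof}[Proof of (c)]
We claim that for every test pair $(u,\eta)$ and every $\tau>0$ there is a test pair $(u',\eta')$ with $\|u'-u\|_{C^1}+\|\eta'-\eta\|_\infty<\tau$ and
\begin{equation}\label{claim}
\int_Qe^{-SDu'}<\tau,\qquad\int_Qe^{SG'}<\int_Qe^{SG}+\tau .
\end{equation}
Take $\Lambda$ large, $\mu_0=\sqrt\Lambda/\|a\|_{L^q(Q)}$ and $\mu=\mu_0m^{-1/q}$, where $m$ is a large integer. For $i\ge0$ define
\begin{gather*}
\varphi_1^i(t)=\int_{Q^i}\exp\big(-(t\oplus\mu a(y_1)\oplus\dots\oplus\mu a(y_i))\big)\,dy,\\
\varphi_2^i(t)=\int_{Q^i}\exp\big(t\oplus\mu b(y_1)\oplus\dots\oplus\mu b(y_i)\big)\,dy,
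\end{gather*}
so that $\varphi_1^0(t)=e^{-t}$ and $\varphi_2^0(t)=e^t$. Apply Lemma \ref{step} $m$ times, with $(\varphi_1^i,\varphi_2^i)$ for $i=m-1,\dots,0$ and with tolerance $\frac\tau{2m}$. For the resulting pair, the left-hand sides in \eqref{claim} are within $\tau/2$ of $\int_Q\varphi_1^m(SDu)$ and $\int_Q\varphi_2^m(SG)$.

Regard $y_1,y_2,\dots$ as independent uniform points of $Q$. As $m\to\infty$, the variable $\mu a(y_1)\oplus\dots\oplus\mu a(y_m)$ stays bounded and converges in probability to $\mu_0\|a\|_{L^q(Q)}=\sqrt\Lambda$. This is the law of large numbers if $q<\infty$, and the convergence of the maximum to the essential supremum if $q=\infty$. By \eqref{ab}, the corresponding limit for $b$ is at most $C/\sqrt\Lambda$. So the limits of the two integrals are at most $e^{-\sqrt\Lambda}$ and $e^{C/\sqrt\Lambda}\int_Qe^{SG}$. Choosing first $\Lambda$ and then $m$ large proves the claim.

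By Fatou's lemma, $Sf(x)$ is lower semicontinuous under uniform convergence of $f$. Hence each set $\{f:\int_Qe^{-Sf}<1/j\}$ is open in the uniform norm. Starting from $(0,0)$, the claim gives test pairs $(u_j,\eta_j)$ with
$$\int_Qe^{-SDu_j}<1/j,\qquad\int_Qe^{SG_j}<2 .$$
We can make them converge in $C^1\times C^0$ so fast that the limit $(u,\eta)$ has $Du$ in all of these open sets. Then $\div\cA(Du)=\div G$ for $G=\cA(Du)-\eta$, and $\int_Qe^{SG}\le2$. So $G\in F^\alpha_{p,q,loc}(Q)$ for every $p<\infty$. On the other hand, $SDu=\infty$ almost everywhere in $Q$. Since $Du$ is bounded, this divergence comes from arbitrarily small radii. Thus $Du$ is not in $F^\alpha_{1,q,loc}$ on any nonempty open subset of $Q$.
\end{proof}

\begin{rem}
In (c), $G$ is bounded and locally in $F^\alpha_{n/\alpha,q}$. By \cite{KYZ}, the field $\cA(\xi)-G(x)$ satisfies $(\cA1)$--$(\cA3)$ and, locally, $(\cA4_F)$. So the condition $q\in I_\alpha$ is necessary even for homogeneous equations. In particular, for $q=\infty$ the space $B^\alpha_{p,\infty}$ in Theorem \ref{thmhom} cannot be replaced by $F^\alpha_{p,\infty}$.
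\end{rem}

\subsection{The fine index in the Besov scale}

\begin{proof}[Proof of (d)]
Here we work in $\R^n$. Take balls $D_i=B(y_i,2^{-i})$, $i\ge1$, in a bounded set, such that the $2D_i$ are disjoint. Put $\Lambda_i=i^{-1/p^*}2^{in/p^*}$ and
$$u_0=\sum_i\Lambda_i\,\zeta(2^i(x-y_i))\,\langle x-y_i,e_1\rangle,\qquad G=Du_0 .$$
By \eqref{triv}, $\|o_jG\|_p\le C\sum_ii^{-1/p^*}2^{-i\alpha}\min\{1,2^{i-j}\}$. So $G\in B^\alpha_{p,q}$, because $q>p^*$. Also $G\in L^2$, because $p^*>2$, and $G=\Lambda_ie_1$ on $D_i$.

Since $\sum_i\Lambda_i^{p^*}|D_i|=\infty$, we can split the indices into finite blocks $J_k$ with $m_k:=\sum_{i\in J_k}\Lambda_i^{p^*}|D_i|\ge4^{kp^*}$. For $i\in J_k$ and a small $\lambda_k>0$, set
$$\eps_i=2^{-k}\lambda_k^\alpha\big(\Lambda_i^{p^*}/m_k\big)^{\alpha/n},\qquad w_i=\Lambda_i\eps_i\lambda_k\,\zeta(2^{i+1}(x-y_i))\sin(x_1/\lambda_k).$$
We choose $\lambda_k\le2^{-i-2}$ for all $i\in J_k$, and so small that $|Dw_i|+\lambda_k|D^2w_i|\le C\Lambda_i\eps_i\le\Lambda_i/4$. Let $u=u_0+\sum_iw_i\in W^{1,2}$, and define
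$$A=I-\frac{Dw_i\otimes Du}{|Du|^2}\quad\text{on }D_i,\qquad A=I\quad\text{elsewhere}.$$
Then $|A-I|\le\frac13$ and $ADu=G$. Let $A_k$ be the part of $A-I$ that lives on the balls $D_i$, $i\in J_k$. We have
$$\|A_k\|_{n/\alpha}+\lambda_k\|DA_k\|_{n/\alpha}\le C\Big(\sum_{i\in J_k}\eps_i^{n/\alpha}|D_i|\Big)^{\alpha/n}=C2^{-k}\lambda_k^\alpha .$$
By \eqref{triv}, $\|A_k\|_{B^\alpha_{n/\alpha,1}}\le C2^{-k}$, and so $A-I\in B^\alpha_{n/\alpha,1}$. Finally, $\osc(Du;\cdot,\lambda_k)\ge c\Lambda_i\eps_i$ on $\frac14D_i$ for $i\in J_k$. Since $p(1+\alpha p^*/n)=p^*$, it follows that
$$\lambda_k^{-\alpha}O_p(Du,\lambda_k)\ge c\,2^{-k}m_k^{1/p-\alpha/n}=c\,2^{-k}m_k^{1/p^*}\ge c\,2^k .$$
Hence the compactly supported function $Du$ is not in $B^\alpha_{p,\infty}$.
\end{proof}

\end{document}
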